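\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Der}{\mathcal{D}er\,}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{On the realization of virtual endomorphisms by self-similar Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which virtual endomorphisms of a Lie algebra come from a self-similar structure over a finite dimensional alphabet. In characteristic $p$ the answer is an explicit condition on finitely many primitive elements of the enveloping algebra, and it covers all finitely generated alphabets. In every characteristic we remove the splitting and commutativity hypotheses from the existence theorem of Futorny, Kochloukova and Sidki. As applications, free metabelian Lie algebras of finite rank in characteristic $p$, and finitely generated split metabelian Lie algebras over finite fields, are faithful contracting self-similar.
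\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $k$. An {\bf alphabet} is a commutative $k$-algebra $X$ with $1$ and with an augmentation $\epsilon : X \to k$, whose kernel we denote by $\m$. Following Bartholdi \cite{Ba}, a {\bf self-similar structure} on $L$ over $X$ is a Lie algebra homomorphism
$$\psi : L \to L \wr \Der X = (X \otimes L) \leftthreetimes \Der X, \qquad \psi(a) = \omega_a + \delta_a .$$
It makes $L$ act on every $X^{\otimes m}$, and it is {\bf faithful} if no non-zero element acts trivially on all of them. The motivating examples are the algebras of Petrogradsky \cite{P} and of Shestakov and Zelmanov \cite{SZ}. When $char(k) = p > 0$ the basic alphabets are
$$O_n = k[x_1, \ldots, x_n]/(x_1^p, \ldots, x_n^p).$$

A {\bf virtual endomorphism} of $L$ is a homomorphism $\theta : H \to L$ defined on a subalgebra $H$ of finite codimension. Writing $\epsilon$ also for $\epsilon \otimes id$, we say that $\psi$ {\bf realizes} $\theta$ if
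$$H = \{ a \in L \mid \delta_a(\m) \subseteq \m \} \quad \hbox{and} \quad \theta(h) = \epsilon(\omega_h) \hbox{ for } h \in H.$$
If the same formula for $\theta$ holds with $H = \Ker \delta$, then $\theta$ is {\bf associated} to $\psi$ in the sense of \cite{FKS}. We call $\psi$ {\bf separated} if $\m$ contains no non-zero $L$-invariant ideal of $X$. This is the analogue of transitivity on the first level of a tree. If $H$ is an ideal and a separated $\psi$ realizes $\theta$, then $\theta$ is associated to $\psi$ (see Section \ref{secA}).

Every virtual endomorphism of a group comes from a self-similar action \cite{NS}. Futorny, Kochloukova and Sidki \cite{FKS} pointed out that Lie algebras behave differently, and they found sufficient conditions. Their Theorem B constructs $\psi$ when $L = H \leftthreetimes L_0$, $L_0$ is abelian and $\theta(\ad(b)^m H) = 0$ for $b \in L_0$, with $m = p$ in characteristic $p$. They treat several non-abelian $L_0$ one by one. Their Theorem A recovers $\psi$ and decides its faithfulness, again under splitting and nilpotence hypotheses. The purpose of this paper is to give conditions that are both necessary and sufficient.

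{\bf Notation} We write $U = U(L)$, $\Delta(u) = \sum u' \otimes u''$ for its coproduct, $S$ for its antipode, $\deg$ for its usual filtration and $u \circ a$ for its adjoint action. The Lie algebra of primitive elements of $U$ is $\hL$. It equals $L$ in characteristic $0$ and is spanned by the powers $a^{p^s}$, $a \in L$, in characteristic $p$.

A {\bf prolongation} of $\theta$ is a coalgebra map $\Theta : U \to U$ with $\Theta(1) = 1$ and $\Theta(hu) = \theta(h)\Theta(u)$ for $h \in H$, $u \in U$. It is {\bf bounded} if for every $a \in L$ the elements
\begin{equation} \label{Omega}
\Omega_a(u) = \sum S(\Theta(u'))\, \Theta(u''a), \qquad u \in U,
\end{equation}
span a finite dimensional subspace of $L$. Our first result extends \cite[Thm.~A]{FKS}.

\bigskip
{\bf Theorem A} {\it Let $\theta : H \to L$ be a virtual endomorphism over any field.

a) $\theta$ is realized over some alphabet if and only if it has a bounded prolongation. Every $\psi$ that realizes $\theta$ satisfies $\epsilon(\delta_u \omega_a) = \Omega_a(u)$ for some bounded prolongation. If $\psi$ is separated, these equations determine $\omega_a$.

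Now let $\psi$ be separated, and let $\theta$ be realized by $\psi$ or associated to $\psi$. Then

b) $\Ker \psi$ is the largest ideal of $L$ contained in $\Ker \theta$;

c) the kernel of the action on $\oplus_m X^{\otimes m}$ is the largest ideal $J$ of $L$ with $J \subseteq H$ and $\theta(J) \subseteq J$;

d) if $X = O_N$ and $\theta(H) = L$ then $\psi$ is transitive.}

\bigskip
Our main result replaces the prolongation by finitely many elements. We call pairs $(v_i, c_i)$ of elements of $\hL$ {\bf compatible} with $\theta$ if for all $i,j$ and all $h \in H$ the commutators $[v_i,h]$ and $[v_i,v_j]$ belong to $H$ and
\begin{equation} \label{compat}
\theta([v_i,h]) = [c_i, \theta(h)], \qquad \theta([v_i,v_j]) = [c_i,c_j].
\end{equation}

\medskip
{\bf Theorem B} {\it Let $char(k) = p > 0$, let $\theta : H \to L$ be a virtual endomorphism and let $y_1, \ldots, y_n$ be a basis of $L$ modulo $H$.

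a) $\theta$ is realized over $O_n$ if and only if there are compatible pairs $(v_i,c_i)$, $1 \le i \le n$, with $v_i \in y_i^p + L$ and $c_i \in b_i^p + L$ for some $b_i \in L$. The structure can then be chosen separated.

b) The following conditions are equivalent:

1. $\theta$ is realized over a finitely generated alphabet;

2. $\theta$ is realized by a separated structure over some $O_N$;

3. there are compatible pairs of the form
$$v_i = \sum_{0 \le s \le r_i} \lambda_{i,s}\, y_i^{p^s}, \qquad c_i = \sum_{0 \le s \le r_i} \lambda_{i,s}\, b_{i,s} \qquad (1 \le i \le n),$$
where $r_i \ge 1$, $\lambda_{i,s} \in k$, $\lambda_{i,r_i} = 1$, $b_{i,0} \in L$ and $b_{i,s+1} \in b_{i,s}^p + L$.

One can take $N = \sum r_i$. If $k$ is perfect, the condition on the form of $c_i \in \hL$ says exactly that $\deg c_i \le \deg v_i$. If $H$ is an ideal, conditions 1--3 hold if and only if $\theta$ is associated to a structure over a finitely generated alphabet.}

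\bigskip
In characteristic $p$ the hypotheses of \cite[Thm.~B]{FKS} give the pairs $(y_i^p, 0)$. Section \ref{examples} shows that neither the degree bound nor the second equation in (\ref{compat}) can be omitted. For restricted Lie algebras there is no obstruction at all (Corollary \ref{restricted}).

In characteristic $0$, a virtual endomorphism defined on an ideal is associated to a structure over a finite dimensional alphabet if and only if it extends to $L$ (Proposition \ref{fin0}). For infinite dimensional alphabets in characteristic $0$ our exact criterion (Proposition \ref{gauge0}) involves an unknown power series, and we have not reduced it to finitely many elements. However, if other alphabets are allowed, the splitting and commutativity hypotheses of \cite[Thm.~B]{FKS} can be dropped in every characteristic.

\bigskip
{\bf Theorem C} {\it Let $H$ be an ideal of $L$, let $y_1, \ldots, y_n$ be a basis of $L$ modulo $H$ and let $\theta : H \to L$ be a homomorphism. Suppose that $\theta(f_i(y_i) \circ H) = 0$ for some non-zero polynomials $f_1, \ldots, f_n \in k[t]$. Then $\theta$ is realized by a separated structure over a finitely generated alphabet $X$.

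If $char(k) = p$ one can take $X = O_N$. If $char(k) = 0$, every $f_i$ is a power of $t$ and $[L,y_i] \subseteq H + \sum_{j > i} k y_j$ for all $i$, one can take $X = k[x_1, \ldots, x_n]$.}

\bigskip
In Section \ref{split} we give one criterion that covers all the derivation parts $L_0$ studied in \cite{FKS}. Finally we apply Theorem B to metabelian algebras. In \cite[Thm.~D]{FKS} the abelian ideal is $k[x]$, of Krull dimension $1$. Here its Krull dimension is arbitrary.

\bigskip
{\bf Theorem D} {\it Let $char(k) = p > 0$.

a) If $k$ is algebraic over $\mathbb{F}_p$, then every finitely generated Lie algebra $A \leftthreetimes Q$, with $A$ abelian and $Q$ finite dimensional, has a faithful contracting self-similar structure over some $O_N$.

b) For any such field $k$ of characteristic $p$, algebraic or not, the free metabelian Lie algebra of rank $n \ge 2$ has a faithful contracting transitive self-similar structure over $O_{2n-1}$.}

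\bigskip
In contrast with b), free metabelian groups of rank at least $2$ are not transitive self-similar \cite{BDS}. For positive results on metabelian groups see \cite{DS}, \cite{KS}.

The use of coinduced algebras goes back to Guillemin and Sternberg \cite{GS} and Blattner \cite{Bl}; see Radford \cite{R} for characteristic $p$. Formula (\ref{Omega}) is a form of the Kaloujnine--Krasner cocycle, which was developed for Lie algebras in \cite{PRS} and for Hopf algebras in \cite{Ba2}. These constructions lead to a completed tensor product or, in their restricted form, to $X \otimes \hL$. The main point of Theorem B is to decide when one can land in $X \otimes L$ with $X$ finite dimensional.

\section{Preliminaries}

\subsection{Primitive elements}
Let $char(k) = p$. We use the following standard facts \cite[Ch.~2]{SF}. If $\{e_j\}$ is a basis of $L$, then $\{ e_j^{p^s} \mid s \ge 0\}$ is a basis of $\hL$, and $[\hL,\hL] \subseteq L$. Every homomorphism from $L$ to a restricted Lie algebra extends uniquely to a restricted homomorphism on $\hL$. The restricted enveloping algebra of $\hL$ is $U$, so the ordered monomials with exponents less than $p$ in any ordered basis of $\hL$ form a basis of $U$.

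Jacobson's formula says that in an associative algebra $(a+b)^p - a^p - b^p - \ad(a)^{p-1}(b)$ is a combination of Lie words in $a,b$ that contain $b$ at least twice. In particular the map $u \mapsto u^p + L$ from $\hL$ to $\hL/L$ is additive.

\subsection{The pair of a self-similar structure}
Let $k$ be arbitrary and let $a \mapsto \omega_a + \delta_a$ be a homomorphism $L \to \hL \wr \Der X$. Then $L$ acts on $X \otimes U$ by $\nabla_a = \delta_a + \omega_a$, where $\omega_a$ acts by left multiplication. Both $\delta$ and $\nabla$ extend to representations of $U$.

By Jacobson's formula, for every $u \in \hL$ the operator $\delta_u$ is a derivation and $\nabla_u = \delta_u + \omega_u$ for some $\omega_u = \sum_j f_j \otimes w_j \in X \otimes \hL$. In characteristic $p$ the same formula gives
\begin{equation} \label{ppower}
\omega_{u^p} \equiv \sum_j f_j^p \otimes w_j^p + \delta_u^{p-1}(\omega_u) \pmod{X \otimes L}.
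\end{equation}
We define the {\bf pair} $(P,\sigma)$ of the homomorphism by
$$P = \{ u \in \hL \mid \epsilon \delta_u = 0 \}, \qquad \sigma : \hL \to \hL, \quad \sigma(u) = \epsilon(\omega_u) = \epsilon(\nabla_u 1).$$
Thus $P$ is the stabilizer of $\m$ and $\codim P \le \dim \m/\m^2$. Furthermore
\begin{equation} \label{stab}
\epsilon(\nabla_v F) = \sigma(v)\, \epsilon(F) \quad \hbox{for } v \in P,\ F \in X \otimes U.
\end{equation}
Hence $\sigma|_P$ is a homomorphism. In characteristic $p$ both $P$ and $\sigma|_P$ are restricted.

\subsection{Some definitions}
Let $\psi$ be a self-similar structure. The action of $L$ on $X^{\otimes (m+1)} = (X \otimes U) \otimes_U X^{\otimes m}$ is defined inductively by $\nabla$, starting from the trivial module $k$. It is an action by derivations. When $X = O_N$, we call $\psi$ {\bf transitive} if every $X^{\otimes m} = O_{mN}$ is generated as a $U$-module by its monomial of top degree. For $N = 1$ this is the definition of \cite{Ba}, \cite{FKS}.

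The space of {\bf states} $St(Y)$ of $Y \subseteq L$ is the smallest subspace with $\omega_a \in X \otimes St(Y)$ for all $a \in Y$. The structure is {\bf contracting} if there is a finite dimensional subspace that contains $St^m(a)$ for every $a \in L$ and all $m \ge m_0(a)$.

\subsection{Convolution}
We give $\Hom(U,U)$ and its subalgebra $U^*$ the product $(FG)(u) = \sum F(u')G(u'')$. The formula $(d_w F)(u) = F(uw)$ defines a representation of $U$ in which $\hL$ acts by derivations. For a self-similar structure the Taylor map
$$\tau : X \otimes U \to \Hom(U,U), \qquad \tau(F)(u) = \epsilon(\delta_u F),$$
is an algebra homomorphism with $\tau \delta_a = d_a \tau$. Its kernel on $X$ is the largest invariant ideal inside $\m$. So if $\psi$ is separated, $\tau$ is injective and $St(a)$ is spanned by the values of $\tau(\omega_a)$.

\begin{lemma} \label{log}
Let $\Theta : U \to U$ be a coalgebra map with $\Theta(1) = 1$, and define $\Omega_a$ by (\ref{Omega}) for $a \in \hL$. Then

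a) $\Omega_a$ has values in $\hL$ and $\Omega_a(1) = \Theta(a)$;

b) $d_a F + \Omega_a F = \Theta^{-1} d_a(\Theta F)$, hence $\Omega_{[a,b]} = d_a \Omega_b - d_b \Omega_a + [\Omega_a,\Omega_b]$;

c) if $v, c \in \hL$ and $\Theta(vu) = c\,\Theta(u)$ for all $u \in U$, then $\Omega_a(vU) = 0$.
\end{lemma}

\begin{proof}
The convolution inverse of $\Theta$ is $u \mapsto S(\Theta(u))$. So $\Omega_a = \Theta^{-1} d_a(\Theta)$, which gives b).

In $\Hom(U, U \otimes U)$ put $F_1(u) = F(u) \otimes 1$ and $F_2(u) = 1 \otimes F(u)$. By cocommutativity every $F_1$ commutes with every $G_2$. The composite $\Delta\Theta$ equals $\Theta_1 \Theta_2$, so $\Delta \Omega_a = (\Omega_a)_1 + (\Omega_a)_2$. This gives a).

For c) consider the derivation $(\ell F)(u) = F(vu)$. It commutes with $d_a$ and $\ell\Theta = c\,\Theta$. Therefore $\ell\Omega_a = -\Theta^{-1} c\, d_a\Theta + \Theta^{-1} c\, d_a\Theta = 0$.
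\end{proof}

\section{The proof of Theorem A} \label{secA}

a) Let $\Theta$ be a bounded prolongation. Put $X = \{ f \in U^* \mid f(HU) = 0\}$, $\epsilon(f) = f(1)$ and $\delta_a = d_a$. By Lemma \ref{log} and boundedness, $\Omega_a \in X \otimes L$ and $a \mapsto \Omega_a + \delta_a$ is a self-similar structure. It is separated because $\tau$ is the inclusion. The stabilizer of $\m$ in $L$ is $L \cap HU = H$, and $\Omega_h(1) = \theta(h)$. So it realizes $\theta$.

Conversely, let $\theta$ be realized by $\psi$ or associated to $\psi$. In both cases $\Ker \delta \subseteq H \subseteq P$. Put $\Theta(u) = \epsilon(\nabla_u 1)$. By (\ref{stab}) we have $\Theta(hu) = \theta(h)\Theta(u)$. The rule $\nabla_a(GF) = \nabla_a(G)F + G\delta_a(F)$ gives $\nabla_u F = \sum \nabla_{u'}(1)\, \delta_{u''}(F)$. Taking $F = \omega_a = \nabla_a 1$ we obtain
$$d_a \Theta = \Theta\, \tau(\omega_a) \quad \hbox{for } a \in L.$$
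Since $\tau(\omega_a)$ has values in $L$, the map $\Theta$ preserves the counit, and both $\Delta\Theta$ and $\Theta_1\Theta_2$ solve
$$F(1) = 1 \otimes 1, \qquad d_a F = F\,(\tau(\omega_a)_1 + \tau(\omega_a)_2) \quad (a \in L).$$
This system determines $F(u)$ by induction on $\deg u$. Hence $\Theta$ is a prolongation and $\Omega_a = \tau(\omega_a)$. In particular $\Theta$ is bounded.

b) Let $J \subseteq H$ be an ideal of $L$ and let $h \in J$. Then $uh = \sum (u' \circ h)u'' \in HU$ for every $u \in U$. So $\tau(\delta_h f) = 0$ for every $f \in X$, and hence $\delta_h = 0$. In particular $H = \Ker\delta$ whenever $H$ is an ideal.

The same identity gives $\Theta(uh) = \sum \theta(u' \circ h)\Theta(u'')$. Substituting in (\ref{Omega}) and using cocommutativity we get
\begin{equation} \label{states}
\tau(\omega_h)(u) = \sum S(\Theta(u')) \circ \theta(u'' \circ h).
\end{equation}
Thus $\psi(J) \subseteq X \otimes I$, where $I$ is the ideal generated by $\theta(J)$. If $\theta(J) = 0$ then $\psi(J) = 0$. On the other hand $\Ker\psi$ is an ideal contained in $\Ker\theta$.

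c) If $\theta(J) \subseteq J$ then $\psi(J) \subseteq X \otimes J$, and by induction $J$ acts trivially on every $X^{\otimes m}$. Conversely, the kernel $K$ of the action is an ideal inside $H$. For $h \in K$ and $z \in X^{\otimes m}$ we have $\theta(h) \cdot z = (\epsilon \otimes id)(h \cdot (1 \otimes z)) = 0$. So $\theta(K) \subseteq K$.

d) If $\theta(H) = L$, the restricted subalgebra $\sigma(P)$ equals $\hL$. So d) follows from the next criterion.

\begin{prop} \label{trans}
Let $\psi$ be separated over $O_N$. Put $P_0 = \hL$ and $P_{m+1} = \{ u \in P \mid \sigma(u) \in P_m\}$. Then $\psi$ is transitive if and only if $\sigma(P) + P_m = \hL$ for all $m$.
\end{prop}

\begin{proof}
The map $\tau$ embeds $O_N$ in $(U/PU)^*$, which has dimension $p^{\codim P}$. Since $\codim P \le N$, equality holds. Let $\epsilon_m$ be the augmentation of $X^{\otimes m}$. The formula
$$\epsilon_{m+1}(u \cdot (f \otimes z)) = \epsilon(\delta_u f)\epsilon_m(z) + \epsilon(f)\epsilon_m(\sigma(u) \cdot z)$$
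shows by induction that $P_m$ is the stabilizer of $\Ker \epsilon_m$. We have
$$\codim P_{m+1} = N + \dim\, (\sigma(P) + P_m)/P_m .$$
So the stated condition means that $\codim P_m = mN$ for all $m$.

Let $z$ be the top monomial of $O_{mN}$. As $P_m$ preserves $kz$, we have $\dim U \cdot z \le p^{\codim P_m}$. Hence transitivity forces $\codim P_m = mN$. Conversely, if $\codim P_m = mN$ there are $e_i \in \hL$ acting as $\partial/\partial x_i$ plus a derivation with coefficients in $\Ker\epsilon_m$. The elements $e^\alpha \cdot z$, with $0 \le \alpha_i < p$, have lowest terms $\partial^\alpha z$, so they form a basis of $O_{mN}$.
\end{proof}

\section{Realizing a virtual endomorphism: the case of positive characteristic}

In this section $char(k) = p > 0$. Let $P$ be a restricted subalgebra of $\hL$ and let $\sigma : \hL \to \hL$ be linear. We call $(P,\sigma)$ {\bf admissible} if $\sigma|_P$ is a restricted homomorphism and
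\begin{equation} \label{adm}
\sigma(L) \subseteq L, \qquad \sigma(u^p) - \sigma(u)^p \in L \quad \hbox{for all } u \in \hL.
\end{equation}

\begin{lemma} \label{nec}
The pair of every self-similar structure is admissible.
\end{lemma}

\begin{proof}
Only the second condition in (\ref{adm}) needs proof. Consider the elements $u \in \hL$ such that $D(\omega_u) \in X \otimes L$ for all $D \in \Der X$. They form a subspace containing $L$, and by (\ref{ppower}) it is closed under $p$-th powers. So it is $\hL$, and the last term of (\ref{ppower}) can be dropped. Applying $\epsilon$ gives $\sigma(u^p) \equiv \sum_j \epsilon(f_j)^p w_j^p \equiv \sigma(u)^p$ modulo $L$.
\end{proof}

\begin{theorem} \label{key}
Every admissible pair $(P,\sigma)$ with $\codim P = N < \infty$ is the pair of a separated self-similar structure on $L$ over $O_N$.
\end{theorem}

\begin{proof}
1. {\it A homomorphism with states in $\hL$.}
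Let $e_1, \ldots, e_N$ be a basis of $\hL$ modulo $P$, and let $B \subseteq U$ be the restricted enveloping algebra of $P$. Then $U = \oplus_\alpha B e^\alpha$, where $e^\alpha = e_1^{\alpha_1} \cdots e_N^{\alpha_N}$ and $0 \le \alpha_i < p$. Extend $\sigma|_P$ to a Hopf algebra homomorphism $\vartheta : B \to U$ and put
$$\Theta(b\, e^\alpha) = \vartheta(b)\, \sigma(e_1)^{\alpha_1} \cdots \sigma(e_N)^{\alpha_N} \qquad (b \in B).$$
Since the $e_i$ and the $\sigma(e_i)$ are primitive, $\Theta$ is a coalgebra map. It agrees with $\sigma$ on $\hL$.

Let $X = \{ f \in U^* \mid f(PU) = 0\}$, $\epsilon(f) = f(1)$ and $\delta_u = d_u$. The basis of $X$ dual to $\{e^\alpha\}$ multiplies like the monomials $x^\alpha/\alpha!$ in $O_N$, so $X \simeq O_N$. The stabilizer of $\m$ is $P$, and $\m$ contains no non-zero invariant ideal. By Lemma \ref{log} the elements $\omega_u = \Omega_u$ lie in $\Hom(U/PU,\hL) = X \otimes \hL$ and define a homomorphism $L \to \hL \wr \Der X$ with pair $(P,\sigma)$. It remains to move $\omega_a$ into $X \otimes L$ for $a \in L$.

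\smallskip
2. {\it The error is a coboundary.}
Put $V = \hL/L$. For $u \in \hL$ let $\eta_u \in X \otimes V$ be the image of $\omega_u - 1 \otimes \sigma(u)$. We have $[\hL,\hL] \subseteq L$, and $f^p = \epsilon(f)^p$ for $f \in X$. So Lemma \ref{log}, (\ref{ppower}) and (\ref{adm}) give
$$\eta_{[u,v]} = \delta_u \eta_v - \delta_v \eta_u, \qquad \eta_{u^p} = \delta_u^{p-1} \eta_u, \qquad \eta_u(1) = 0.$$
Therefore $u \cdot (F + \lambda\xi) = \delta_u F + \lambda \eta_u$ defines a restricted representation of $\hL$ on $(X \otimes V) \oplus k\xi$, and hence a $U$-module.

Define $\ell(F + \lambda \xi) = F(1)$ and $\phi(w) = \ell(w \cdot \xi)$ for $w \in U$. For $v \in P$ we have $\ell(v \cdot (F + \lambda\xi)) = F(v) + \lambda\eta_v(1) = 0$. Hence $\phi(PU) = 0$, that is, $\phi \in X \otimes V$. For $u \in \hL$ and $w \in U$,
$$(\delta_u \phi)(w) = \ell(w \cdot \eta_u) = \eta_u(w).$$
So $\eta_u = \delta_u\phi$. Finally $\phi(1) = 0$ and $\phi(e_i) = \eta_{e_i}(1) = 0$, so $\phi \in \m^2 \otimes V$.

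\smallskip
3. {\it Removing the error.}
Let $w \in \hL$ and $\mu = st$ with $s,t \in \m$. Since $s^p = t^p = 0$, we have $\mu^p = 0$ and
$$\mu^{p-1} \delta_u(\mu) = s^{p-1}t^p\delta_u(s) + s^pt^{p-1}\delta_u(t) = 0.$$
Hence the unit $\gamma = \sum_{i < p} \mu^i \otimes w^i/i!$ of $X \otimes U$ satisfies $\delta_u\gamma = \gamma\,(\delta_u(\mu) \otimes w)$. Replacing $\nabla$ by $\gamma^{-1}\nabla\gamma$ replaces $\omega_u$ by
$$\gamma^{-1}\omega_u\gamma + \gamma^{-1}\delta_u\gamma = \sum_{i < p} \frac{(-\mu)^i}{i!} \ad(1 \otimes w)^i(\omega_u) + \delta_u(\mu) \otimes w .$$
This element lies in $X \otimes \hL$ and has the same image under $\epsilon$ as $\omega_u$. Modulo $X \otimes L$ it equals $\omega_u + \delta_u(\mu \otimes w)$.

By step 2, $-\phi$ is a finite sum of terms $st \otimes (w + L)$. After one conjugation for each term we have $\eta = 0$, and the pair is still $(P,\sigma)$. For $a \in L$ we then get $\omega_a \in 1 \otimes \sigma(a) + X \otimes L = X \otimes L$.
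\end{proof}

\medskip
{\bf Proof of Theorem B}

{\it Necessity.} Let $\psi$ realize $\theta$ over a finitely generated alphabet, with pair $(P,\sigma)$. Then $\codim P < \infty$, $P \cap L = H$ and $\sigma|_H = \theta$. As $[P,P] \subseteq P \cap L$, the pairs $(v_i,\sigma(v_i))$ are compatible for any $v_i \in P$.

The elements $y_i^{p^s}$, $s \ge 1$, are linearly dependent modulo $P$. So $P$ contains an element $v_i$ as in condition 3. By Lemma \ref{nec}, $c_i = \sigma(v_i)$ has the required form, with $b_{i,s} = \sigma(y_i^{p^s})$. If $X = O_n$, then $\codim P \le n = \dim L/H$ forces $P + L = \hL$. So we can take $v_i \in P \cap (y_i^p + L)$, and then $c_i \in \sigma(y_i)^p + L$.

Suppose instead that $\theta$ is associated to $\psi$. We still have $H \subseteq P$ and $\sigma|_H = \theta$. The kernel $Z$ of the action of $\hL$ on $L/H$ has finite codimension, and $[Z,\hL] \subseteq H$. Choosing $v_i$ in $P \cap Z$ gives condition 3 as before.

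\smallskip
{\it Sufficiency.} We treat a) and condition 3 together. In case a) put $r_i = 1$ and $b_{i,0} = b_i$. By compatibility $H' = H \oplus kv_1 \oplus \cdots \oplus kv_n$ is a subalgebra of $\hL$, and $\theta$ extends to a homomorphism $H' \to \hL$ with $v_i \mapsto c_i$.

Let $\{h_j\}$ be a basis of $H$. The element $v_i^{p^s}$ is $y_i^{p^{r_i+s}}$ plus a primitive element of lower degree. Hence
$$\{ h_j^{p^s},\ v_i^{p^s} \mid s \ge 0 \} \ \cup\ \{ y_i^{p^s} \mid 0 \le s < r_i \}$$
is a basis of $\hL$. So $\widehat{H'}$ maps isomorphically onto the span $P$ of the first set. This is a restricted subalgebra of codimension $N = \sum r_i$, and $P \cap L = H$. The homomorphism on $H'$ extends to a restricted homomorphism $\sigma : P \to \hL$. Extend it linearly to $\hL$ by $\sigma(y_i^{p^s}) = b_{i,s}$ for $s < r_i$.

Then $\sigma(L) \subseteq L$. So the map $u \mapsto \sigma(u^p) - \sigma(u)^p + L$ is $p$-semilinear, and it suffices to check (\ref{adm}) on the basis. It holds on $P$ and on $y_i^{p^s}$ for $s < r_i - 1$. It holds for $s = r_i - 1$ because $\sigma(v_i) = c_i$ gives $\sigma(y_i^{p^{r_i}}) = b_{i,r_i}$ under condition 3, and $\sigma(y_i^p) \in b_i^p + L$ in case a). By Theorem \ref{key} there is a separated structure over $O_N$ with pair $(P,\sigma)$, and it realizes $\theta$. We record that
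\begin{equation} \label{record}
v_i \in P, \qquad \sigma(v_i) = c_i.
\end{equation}

\smallskip
{\it Perfect fields.} We drop the index $i$. Condition 3 clearly gives $\deg c \le p^r$. For arbitrary $a_0, \ldots, a_r \in L$ the sequence $b_s = \sum_{j \le s} a_j^{p^{s-j}}$ is allowed in condition 3. It gives
$$c = \sum_j g_j(a_j), \quad \hbox{where } g_j(t) = \sum_{s \ge j} \lambda_s t^{p^{s-j}} \hbox{ is monic of degree } p^{r-j}.$$
If $k$ is perfect, every primitive element of degree at most $p^m$ is $a^{p^m}$, for some $a \in L$, plus a primitive element of lower degree. So by choosing $a_0, a_1, \ldots$ in turn we obtain every $c \in \hL$ with $\deg c \le p^r$. \qed

\begin{cor} \label{restricted}
If $L$ is restricted, every virtual endomorphism defined on a subalgebra of codimension $n$ is realized by a separated structure over $O_n$.
\end{cor}

\begin{proof}
The elements $v_i = y_i^p - y_i^{[p]}$ are central in $U$. Take $c_i = 0$ in Theorem B a).
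\end{proof}

\begin{cor}
Let $k$ be perfect, $H$ an ideal and $\theta$ surjective. Then $\theta$ is realized over a finite dimensional alphabet if and only if for every $i$ there are a non-zero $p$-polynomial $v_i$ in $y_i$ and $c_i \in \hL$ with $\deg c_i \le \deg v_i$ and $\theta([v_i,h]) = [c_i,\theta(h)]$ for all $h \in H$.
\end{cor}

\begin{proof}
Only sufficiency needs proof. The hypotheses are preserved when the same non-zero $p$-polynomial is applied to $v_i$ and $c_i$. So we may assume that $v_i$ is monic and acts trivially on $L/H$, and then $[v_i,\hL] \subseteq H$. The element $[c_i,c_j] - \theta([v_i,v_j])$ commutes with $\theta(H) = L$, so it is central in $U$. Applying $\ad(c_i)^{p-1}$ gives $[c_i^p,c_j] = \theta([v_i^p,v_j])$. Applying $\ad(c_j)^{p-1}$ then gives $[c_i^p,c_j^p] = \theta([v_i^p,v_j^p])$. So Theorem B applies to the pairs $(v_i^p,c_i^p)$.
\end{proof}

{\bf Proof of Theorem C in characteristic $p$}

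Let $\chi_i$ be the characteristic polynomial of $\ad(y_i)$ on $L/H$. Since $k[t]/(t f_i \chi_i)$ is finite dimensional, $t f_i\chi_i$ divides a monic $p$-polynomial $g_i$ of degree at least $p$. Put $v_i = g_i(y_i)$. Then $[v_i,L] \subseteq H$, $\theta([v_i,H]) = 0$ and
$$[v_i,v_j] = (g_i/t)(y_i) \circ [y_i,v_j] \in f_i(y_i) \circ H \subseteq \Ker\theta.$$
So the pairs $(v_i,0)$ satisfy condition 3 of Theorem B. \qed

\section{Realizing a virtual endomorphism: the case of characteristic $0$}

In this section $char(k) = 0$.

\begin{prop} \label{fin0}
Let $H$ be an ideal of finite codimension. Then $\theta : H \to L$ is associated to a structure over a finite dimensional alphabet if and only if it extends to an endomorphism of $L$.
\end{prop}

\begin{proof}
Suppose that $f \in \m$, $D \in \Der X$ and $\epsilon(Df) \ne 0$. Then $\epsilon(D^j f^i)$ is zero for $j < i$ and non-zero for $j = i$, so the powers of $f$ are linearly independent. Hence $\dim X < \infty$ implies $P = L$, and $\sigma$ is an endomorphism extending $\theta$.

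Conversely, let $\sigma$ be such an endomorphism. By Ado's theorem $L/H$ has a faithful finite dimensional module $M$. Take $X = k \oplus M$ with $M^2 = 0$, let $\delta$ be the induced action and put $\psi(a) = 1 \otimes \sigma(a) + \delta_a$.
\end{proof}

Now let $\theta : H \to L$ be any virtual endomorphism and $y_1, \ldots, y_n$ a basis of $L$ modulo $H$. In $U[[x]] = U[[x_1, \ldots, x_n]]$ put
$$g = e^{x_1y_1} \cdots e^{x_ny_n}, \qquad \mu_i = (\partial g/\partial x_i)\, g^{-1} = e^{x_1y_1} \cdots e^{x_{i-1}y_{i-1}} \circ y_i .$$
Linear maps are applied to power series coefficientwise. The $\mu_i$ give a basis of $(L/H)[[x]]$ over $k[[x]]$. So for $a \in L$ we can write uniquely
\begin{equation} \label{decomp}
g \circ a = h_a + \sum_i \xi_{a,i}\,\mu_i, \qquad h_a \in H[[x]],\ \xi_{a,i} \in k[[x]].
\end{equation}
Put $\delta_a = \sum_i \xi_{a,i}\, \partial/\partial x_i$.

\begin{prop} \label{gauge0}
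$\theta$ is realized over some alphabet if and only if there is $\gamma = \exp(l)$, with $l \in L[[x]]$ and $l(0) = 0$, such that
$$\omega_a = \gamma^{-1}\theta(h_a)\gamma + \gamma^{-1}\delta_a(\gamma) \in k[[x]] \otimes L \quad \hbox{for all } a \in L.$$
In this case $a \mapsto \omega_a + \delta_a$ is a separated structure over $k[[x]]$ realizing $\theta$.
\end{prop}

\begin{proof}
We have $U = \oplus_\alpha U(H)y^\alpha$, and $g = \sum x^\alpha y^\alpha/\alpha!$ is group-like. So $f \mapsto f(g)$ identifies the alphabet constructed in Section \ref{secA} with $k[[x]]$. Likewise $\Theta \mapsto \gamma = \Theta(g)$ is a bijection from prolongations to group-like series with constant term $1$, and these are the series $\exp(l)$.

By (\ref{decomp}) we have $ga = h_a g + \delta_a(g)$. Hence $d_a$ becomes $\delta_a$, and $\Omega_a(g) = \gamma^{-1}\Theta(ga) = \omega_a$. Since $\Omega_a(HU) = 0$, the values of $\Omega_a$ are spanned by the coefficients of $\omega_a$. Now apply Theorem A a) and its proof.
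\end{proof}

\begin{lemma} \label{alg}
Under the hypotheses of Theorem C, for every $i$ and every $w \in U$ there is a non-zero $f \in k[t]$ with $w f(y_i) \circ L \subseteq \Ker\theta$. If $f_i$ is a power of $t$ and $\ad(y_i)$ is nilpotent on $L/H$, then $f$ can be taken to be a power of $t$.
\end{lemma}

\begin{proof}
Let $D = \ad(y_i)$ and define
$$K_0 = \{ h \in H \mid \theta(D^jh) = 0 \hbox{ for all } j \ge 0\}, \qquad K_{d+1} = \{ h \in K_d \mid [L,h] \subseteq K_d \}.$$
By the Leibniz rule each $K_d$ is a $D$-invariant ideal of $H$. We claim that $D$ is algebraic on the vector space $L/K_d$. For $d = 0$ this follows from $f_i(D)H \subseteq K_0$ and $\dim L/H < \infty$.

The bracket gives a $D$-equivariant embedding of $K_d/K_{d+1}$ in $\Hom(L/H, H/K_d)$. On the latter space $D$ acts as a difference of two commuting algebraic operators. This proves the claim by induction, and the same argument applies to nilpotence. Finally $w \circ K_d \subseteq K_0 \subseteq \Ker\theta$ when $\deg w \le d$.
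\end{proof}

{\bf Proof of Theorem C in characteristic $0$}

For $w$, $i$ and $f$ as in Lemma \ref{alg} write $e^{x_it} \equiv \sum_{j < \deg f} \varphi_j(x_i)t^j$ modulo $f(t)$. The span of the $\varphi_j$ is closed under differentiation, and it consists of polynomials if $f$ is a power of $t$. For every $b \in L[[x]]$ we have
$$w e^{x_iy_i} \circ b \equiv \sum_j \varphi_j(x_i)\, (w y_i^j \circ b) \pmod{(\Ker\theta)[[x]]}.$$
Apply this for $i = 1, \ldots, n$ in turn, starting with $w = 1$. We obtain a finite dimensional space $W \subseteq k[[x]]$, closed under partial derivatives, such that all $g \circ a$ and all $\mu_i$ lie in $W \otimes L + (\Ker\theta)[[x]]$.

Let $\nu$ be the determinant of $\mu_1, \ldots, \mu_n$ in the basis $y_1, \ldots, y_n$ of $L/H$. Put
$$X = k[x_1, \ldots, x_n, W, \nu^{-1}] \subseteq k[[x]].$$
By (\ref{decomp}) and Cramer's rule $\xi_{a,i} \in X$, so $X$ is invariant under every $\delta_a$. Applying a linear extension $L \to L$ of $\theta$ to (\ref{decomp}) shows that $\theta(h_a) \in X \otimes L$. So the structure of Proposition \ref{gauge0} with $\gamma = 1$ is defined over $X$. It is separated, and it realizes $\theta$ because $X$ contains every $x_i$.

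Under the last hypotheses of the theorem $W$ consists of polynomials and the matrix of the $\mu_i$ is unitriangular. Then $\nu = 1$ and $X = k[x_1, \ldots, x_n]$. \qed

\section{Realizing a virtual endomorphism: the case of a prescribed derivation part} \label{split}

\begin{theorem}
Let $X = k[x_1, \ldots, x_n]$ if $char(k) = 0$ and $X = O_n$ if $char(k) = p$. Let $L = H \leftthreetimes L_0$, where $L_0$ is any subalgebra of $\Der X$ containing all $y_i = \partial/\partial x_i$. Let $L_1$ be the stabilizer of $\m = (x_1, \ldots, x_n)$ in $L_0$. A homomorphism $\theta : H \to L$ is associated to a structure over $X$ that is the inclusion on $L_0$ if and only if

1. $\theta([L_1,H]) = 0$;

2. if $char(k) = p$, then $\theta(y_i^p \circ H) = 0$ for all $i$; if $char(k) = 0$, then for each $h \in H$ we have $\theta(y^\alpha \circ h) = 0$ for almost all $\alpha$.
\end{theorem}

\begin{proof}
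Put $\theta_h(u) = \theta(u \circ h)$ for $u \in U(L_0)$. Then $h \mapsto \theta_h$ is an $L_0$-equivariant Lie homomorphism $H \to \Hom(U(L_0),L)$. The Taylor map $\tau : X \otimes L \to \Hom(U(L_0),L)$ is an injective equivariant homomorphism. If $\psi$ exists then $\tau(\psi(h)) = \theta_h$. Conversely, this equation defines $\psi$ as soon as every $\theta_h$ is in the image of $\tau$.

We have $U(L_0) = L_1U(L_0) \oplus k[y_1, \ldots, y_n]$. So the image of $\tau$ consists of the maps that vanish on $L_1U(L_0)$ and, in characteristic $0$, on almost all $y^\alpha$, or, in characteristic $p$, on all $y^\alpha$ with some $\alpha_i \ge p$. For the maps $\theta_h$ these are conditions 1 and 2.
\end{proof}

\section{Some examples of virtual endomorphisms that are not realized} \label{examples}

\subsection{The degree bound}
Let $L = k[t] \leftthreetimes ky$ with $[y,a] = ta$. Let $H = k[t]$ and $\theta(t^i) = t^{di}$, where $d \ge 2$. Then $\theta$ is not realized over any alphabet.

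Indeed, suppose that $\psi$ realizes $\theta$, and let $W_m$ be the span of $y, 1, t, \ldots, t^m$. For large $m$ we have $\psi(1) \in X \otimes W_m$ and $[\psi(y), X \otimes W_m] \subseteq X \otimes W_{m+1}$. So for a fixed large $m$ we get $t^{di} = \theta(y^i \circ 1) \in W_{m+i}$ for all $i$, which is false. Yet for $d = p = char(k)$ the pair $(y^p, y^{p^2})$ is compatible with $\theta$.

\subsection{The second compatibility equation}
Let $char(k) = p$ and let $L$ be free metabelian on $y_1,y_2$. Then $H = [L,L] = k[t_1,t_2]$, where $[y_1,y_2] = 1$ and $y_i$ acts as $t_i$. Let $\theta(h) = t_1h$. The pairs $(y_i^p,y_i^p)$ satisfy all the conditions of Theorem B a) except the second equation in (\ref{compat}). We show that $\theta$ is not realized over a finitely generated alphabet.

Suppose that $v_i = f_i(y_i)$ and $c_i$ satisfy condition 3. Then $c_i$ acts on $H$ as $f_i(t_i)$. Since $h^p$ is central for $h \in H$, it follows that $c_i$ is the sum of $v_i$, an element of $H$ and a central element. Put $w = [v_1,v_2] = f_1(t_1)f_2(t_2)/(t_1t_2)$ and $I = (f_1(t_1), f_2(t_2))$. Then $[c_1,c_2] \in w + I$ and $\theta(w) \in I$. Hence $w \in I$. This is impossible, because $w \ne 0$ has degree less than $\deg f_i$ in each $t_i$.

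\section{Self-similar metabelian Lie algebras}

\subsection{Preliminaries on Cartier operators}
Let $R = k[t_1, \ldots, t_n]$. The proof of the first lemma adapts the test element argument of Hochster and Huneke \cite{HH}. The degree estimate in the second is familiar from the work of Christol \cite{C}.

\begin{lemma} \label{cartier}
Let $k$ be finite and let $A$ be a finitely generated $R$-module. There are a power $q > 1$ of $|k|$, a $k$-linear map $\kappa : A \to A$ with $\kappa(r^qa) = r\kappa(a)$ for $r \in R$, and an ideal $I$ of finite codimension in $R$, such that $IA$ contains no non-zero $\kappa$-invariant submodule.
\end{lemma}

\begin{proof}
Let $E = E_1 \oplus \cdots \oplus E_m$ be maximal among the submodules of $A$ that are direct sums of modules $E_j = Re_j \simeq R/\mathfrak{p}_j$ with $\mathfrak{p}_j$ prime. Every non-zero submodule of $A$ has an associated prime, so it meets $E$ non-trivially.

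Fix $j$. Write $\mathfrak{p} = \mathfrak{p}_j$ and $D = R/\mathfrak{p}$, and let $K$ be the field of fractions of $D$. Let $A'$ be the localization of $A/\oplus_{i \ne j}E_i$ at $\mathfrak{p}$. By Krull's intersection theorem $e_j \notin \mathfrak{p}^qA'$ for every large power $q$ of $|k|$. We use the same $q$ for all $j$.

The rule $r \ast a = r^qa$ makes $A'/\mathfrak{p}^qA'$ a vector space over $K$. Choose a linear functional on it that is non-zero on $e_j$. Since $A$ is finitely generated for $\ast$, we can clear denominators in the resulting map $A \to K$. This gives $\kappa_j : A \to D \simeq E_j$ with $\kappa_j(r^qa) = r\kappa_j(a)$, $\kappa_j(E_j) \ne 0$ and $\kappa_j(E_i) = 0$ for $i \ne j$. Put $\kappa = \sum_j \kappa_j$.

The map $\kappa$ on $E_j = D$ extends to a non-zero $\ast$-linear functional $K \to K$. The pairing $(a,b) \mapsto \kappa(ab)$ on the finite dimensional space $(K,\ast)$ is non-degenerate. Take a basis $\{b_l\} \subseteq D$ and its dual basis $\{b_l'\} \subseteq K$. Then
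$$a = \sum_l \kappa(ab_l)^q\, b_l' \quad \hbox{for all } a \in K.$$
Choose a maximal ideal $\mathfrak{n}_j$ of $D$ such that all $b_l'$ lie in $D_{\mathfrak{n}_j}$. If $J \subseteq \mathfrak{n}_j$ is a $\kappa$-invariant ideal, the formula gives $J \subseteq \mathfrak{n}_j J D_{\mathfrak{n}_j}$. So $J = 0$ by Nakayama's lemma.

Let $\mathfrak{a}$ be the intersection of the preimages in $R$ of the $\mathfrak{n}_j$. By the Artin--Rees lemma some power $I$ of $\mathfrak{a}$ satisfies $IA \cap E \subseteq \mathfrak{a}E$. Let $J \subseteq IA$ be a $\kappa$-invariant submodule. The projection of $J \cap E$ to $E_j$ is $\kappa$-invariant and lies in $\mathfrak{n}_jE_j$, so it is zero. Hence $J \cap E = 0$ and $J = 0$.
\end{proof}

\begin{lemma} \label{contr}
Let $A$ be an abelian ideal of $L$ that is a finitely generated $R$-module on which $L$ acts by $R$-linear maps. Let $\kappa : A \to A$ be $k$-linear with $\kappa(t_i^qa) = t_i\kappa(a)$ for all $i$, where $q \ge 2$. Let $H \subseteq A$ be an ideal of finite codimension in $L$. Then every separated structure over a finite dimensional alphabet that realizes $\kappa|_H$ is contracting.
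\end{lemma}

\begin{proof}
Fix finitely many generators $a_j$ of $A$. For real $d \ge 0$ let $A_d$ be the span of the $t^\alpha a_j$ with $|\alpha| \le d$. Each $w \in U$ maps $A_d$ into $A_{d + C(w)}$, and $\kappa(A_d) \subseteq A_{d/q + C_0}$, with constants independent of $d$. Finitely many functionals $\epsilon\delta_u$ span $X^*$. So by (\ref{states}) there is $C_1$ with $St(H \cap A_d) \subseteq A_{d/q + C_1}$ for all $d$.

Let $W$ be a complement of $H$ in $L$ that contains a complement of $H$ in $A$. Put $L_d = W + (H \cap A_d)$. For large $d$ the space $L_d$ contains both $A_d$ and $St(W)$. Hence there is $C$ with $St(L_d) \subseteq L_{d/q + C}$ for all $d$. So for every $a \in L$ and all large $m$ we have $St^m(a) \subseteq L_{2C+1}$.
\end{proof}

\subsection{Split extensions: proof of Theorem D a)}
The module $A$ is finitely generated over the Noetherian ring $U(Q)$, so it is finitely presented. Hence $L = A \leftthreetimes Q$ is defined over a finite subfield of $k$. Faithfulness and contraction are preserved by extension of scalars, so we may assume that $k$ is finite.

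Let $y_1, \ldots, y_n$ be a basis of $Q$. Choose a monic $p$-polynomial $z_i$ in $y_i$ with $[z_i,Q] = 0$, and let $t_i$ act on $A$ as $z_i$. The algebra $U(Q)$ is a finite module over its central subalgebra $k[z_1, \ldots, z_n]$. So $A$ is a finitely generated $R$-module on which $L$ acts $R$-linearly. Take $q$, $\kappa$ and $I$ from Lemma \ref{cartier}. Then $H = IA$ is an ideal of finite codimension in $L$, and $\theta = \kappa|_H$ is a virtual endomorphism.

Complete $y_1, \ldots, y_n$ by elements $a_j \in A$ to a basis of $L$ modulo $H$. Since $\ad(a_j)^2 = 0$, the elements $a_j^p$ are central in $U$. The $z_i$ commute, and $\theta([z_i^q,h]) = [z_i,\theta(h)]$. So the pairs
$$(z_i^q,\ z_i) \quad \hbox{and} \quad (a_j^p,\ 0)$$
are compatible and satisfy the degree bound. By Theorem B b), $\theta$ is realized by a separated structure over some $O_N$. It is faithful by Theorem A c) and Lemma \ref{cartier}, and contracting by Lemma \ref{contr}. \qed

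\subsection{Free metabelian Lie algebras: proof of Theorem D b)}
Let $L$ be free metabelian on $y_1, \ldots, y_n$ and let $A = [L,L]$, with $t_i$ acting as $\ad(y_i)$. The Magnus--Shmel'kin embedding \cite{Sh} identifies $A$ with $\{ (r_i) \in R^n \mid \sum r_it_i = 0\}$ by $[y_i,y_j] \mapsto t_ie_j - t_je_i$. Multiplying the $i$-th coordinate by $t_i$, we may write
$$A = \{ (s_1, \ldots, s_n) \mid s_i \in t_iR,\ s_1 + \cdots + s_n = 0 \}, \qquad [y_i,y_j] = t_it_j(e_j - e_i).$$
Let $\kappa : R \to R$ be the $k$-linear map that sends $t^{p\alpha}$ to $t^\alpha$ and all other monomials to $0$. It acts on $A$ coordinatewise. Let $H$ consist of the elements of $A$ that vanish at $\mathbf{1} = (1, \ldots, 1)$, and let $\theta = \kappa|_H$.

\medskip
1. {\it Self-similarity}

Put $a_i = [y_i,y_1]$, so that $a_i(\mathbf{1}) = e_1 - e_i$ and $\kappa(a_i) = 0$. The elements $y_1, \ldots, y_n, a_2, \ldots, a_n$ form a basis of $L$ modulo the ideal $H$. Let $v_i = y_i^p + a_i$. Then $\theta([v_i,h]) = [y_i,\theta(h)]$ for $h \in H$, and
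$$[v_i,v_j] = t_i^pt_j^p(e_j - e_i) + t_i^pa_j - t_j^pa_i .$$
This element vanishes at $\mathbf{1}$ and is mapped by $\kappa$ to $[y_i,y_j]$. So the pairs $(v_i,y_i)$ for $1 \le i \le n$ and $(a_i^p,0)$ for $2 \le i \le n$ are compatible. By Theorem B a), $\theta$ is realized by a separated structure over $O_{2n-1}$.

\medskip
2. {\it Faithfulness}

Suppose that $J \subseteq H$ is a non-zero $\theta$-invariant ideal of $L$. Its projection to some coordinate is a non-zero $\kappa$-invariant ideal $J'$ of $R$ whose elements vanish at $\mathbf{1}$. Take $s \in J'$ with a non-zero term $\lambda t^\alpha$, and take $m$ with $p^m > \deg s$. Then
$$\kappa^m(t^{p^m\mathbf{1} - \alpha}s) = \lambda\, t_1 \cdots t_n \in J',$$
a contradiction. By Theorem A c) the structure is faithful.

\medskip
3. {\it Transitivity and contraction}

By (\ref{record}) the restricted subalgebra $\sigma(P)$ contains $y_1, \ldots, y_n$, so it equals $\hL$. The structure is therefore transitive by Proposition \ref{trans}. It is contracting by Lemma \ref{contr}. \qed

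\end{document}
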